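# Orders of automorphisms of K3 surfaces in characteristics 2 and 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite orders of automorphisms of K3 surfaces in characteristics 2 and 3, the two cases left open by Keum. It follows that 66 is the largest finite order in every characteristic. We also prove that in characteristics 2 and 3 the K3 surface with a cyclic action of order 66 is unique.

## 1. Introduction

Let $\mathrm{Ord}_p$ be the set of finite orders of automorphisms of K3 surfaces over algebraically closed fields of characteristic $p$. Put
$$\mathcal N=\{N:\varphi(N)\le 20\}=\{1,\dots,22,\,24,\dots,28,\,30,32,33,34,36,38,40,42,44,48,50,54,60,66\}.$$
An automorphism of finite order is *tame* if its order is prime to $p$, and *wild* otherwise.

**Previous results.** Keum [K1] proved that $\mathrm{Ord}_0=\mathcal N$ and determined $\mathrm{Ord}_p\subset\mathcal N$ for every $p\ge5$. For $p=2,3$ he proved that the tame orders are exactly the elements of $\mathcal N$ prime to $p$, and left the wild orders open.

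In [K3] he proved that for $p\ne2,3$ the K3 surface with a cyclic action of order 66 is unique. He recorded examples of order 66 in characteristics 2 and 3, due to Schütt. He suggested that 66 is maximal there too and is realized only by these examples [K3, Remark 0.3].

Later work on wild actions in these characteristics concerns symplectic groups on supersingular surfaces. Ohashi and Schütt [OS] classify them for Artin invariant 1, and Wang and Zheng [WZ1] bound them in odd characteristic.

**New results.** We make no assumption on the height, the Artin invariant, or the action on the 2-form.

**Theorem A.**
$$\mathrm{Ord}_2=\mathcal N\setminus\{16,24,32,40,48,60\},\qquad \mathrm{Ord}_3=\mathcal N\setminus\{27,36,54,60\}.$$

Together with [K1], this determines the orders in all characteristics. In particular, a finite order $N$ always satisfies $\varphi(N)\le20$ and $N\le66$.

**Theorem B.** Let $X$ be a K3 surface over an algebraically closed field of characteristic $p\in\{2,3\}$, with an automorphism $g$ of order 66. Then $(X,\langle g\rangle)$ is isomorphic to Schütt's example:
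$$p=2:\quad y^2+y=x^3+\tau^{11},\qquad (x,y,\tau)\mapsto(\zeta_3x,\;y+1,\;\zeta_{11}\tau),$$
$$p=3:\quad y^2=x^3-x+\tau^{11},\qquad (x,y,\tau)\mapsto(x+1,\;-y,\;\zeta_{11}\tau).$$

**Method.** We start from the method of Keum's paper on order 60 [K2]. One lists the possible eigenvalues on $H^2$, tests them against the fixed loci of powers, and turns an invariant lattice of rank two into an invariant elliptic fibration. As in [K1], the Deligne–Lusztig formula replaces the Lefschetz formula.

That formula says nothing about elements of $p$-power order. We control these using crystalline slopes, as in [J2, WZ2], and the Leech lattice, as in [GHV, OS, WZ1]. The embedding into the Leech lattice requires a discriminant group with few generators. Lemmas 3.3 and 3.5 provide such bounds for every height and Artin invariant.

## 2. Notation and tools

From now on $p\in\{2,3\}$, $X$ is a K3 surface over an algebraically closed field $k$ of characteristic $p$, and $G=\langle g\rangle\subset\operatorname{Aut}X$ has order $N$ divisible by $p$.

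- Write $g=su$ in $G$, with $s$ tame and $u$ of $p$-power order. The element $u$ is symplectic.
- Let $v\in G$ be an element of order $p$.
- When they exist, $\iota$ and $c$ denote elements of $G$ of orders 2 and 3.
- Let $n$ be the order of $g$ on $H^0(X,\Omega^2_X)$. It is prime to $p$.

Let $H=H^2_{\text{ét}}(X,\overline{\mathbb Q}_\ell)$ with $\ell\neq p$. The group $G$ acts faithfully on $H$ and fixes an ample class. The characteristic polynomial $\chi$ of $g$ has integer coefficients, is independent of $\ell$, and equals the crystalline one [K1, Theorem 1.4 and Proposition 2.1].

For $h\in G$, let $H_h$ be the sum of the eigenspaces of $h$ with eigenvalue $\ne1$, and put $r(h)=\dim H_h$. With $\Phi_d$ the $d$-th cyclotomic polynomial, put
$$\Pi=\ker\Phi_n(s)\subset H.$$
Since $H^2(X,\mathcal O_X)$ is a quotient of crystalline cohomology, $\Pi\neq0$. A tame element $t\in G$ acts trivially on $\Pi$ if it is symplectic. Otherwise $\Pi\subset H_t$.

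We write $\mathrm{NS}=\mathrm{NS}(X)$, and $U$ for the hyperbolic plane. A *root* is a vector of square $-2$. For a lattice $L$, put $A(L)=L^*/L$ and let $\lambda(L)$ be its minimal number of generators.

By spreading out, $(X,g)$ specializes to a pair over $\overline{\mathbb F}_p$ with the same $N$ and $\chi$. **In Sections 3 and 5 we therefore assume $k=\overline{\mathbb F}_p$.**

### 2.1. Tame elements of prime order

Let $t\in G$ have prime order $q\ne p$, and let $h\in G$ have order prime to $q$. Put $S=H^t$, and let $V$ be the $\zeta_q$-eigenspace of $t$.

As representations of $\langle h\rangle$, both have integral characteristic polynomial, and $H=S+(q-1)V$. We describe such representations by their characteristic polynomials. Put $P=H^{\rm even}(X^t)-H^1(X^t)$, a virtual representation of $\langle h\rangle$.

The Deligne–Lusztig formula [DL, Theorem 3.2] says that
$$\operatorname{Tr}(s'u'\mid H^*(Y))=\operatorname{Tr}(u'\mid H^*(Y^{s'}))$$
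for commuting automorphisms of a projective variety $Y$, with $s'$ tame and $u'$ of $p$-power order. Here the traces are alternating sums. Applying it to $X$ and to $X^t$ gives $\operatorname{Tr}(th^j\mid H^*(X))=\operatorname{Tr}(h^j\mid P)$ for all $j$. Hence
$$S+2=V+P,\qquad H+2=qV+P, \tag{1}$$
where $2$ denotes two copies of the trivial representation.

**(T0)** If $t$ is symplectic, then $q=2,3,5,7$ and $X^t$ consists of $8,6,4,3$ points respectively [DK]. Thus $\dim V=8,6,4,3$ and $r(t)=8,12,16,18$.

If $t$ is non-symplectic, then $(X,t)$ lifts to characteristic zero. We recall the argument (compare [J1]), which also works for $p=2$. The deformation space of $X$ is formally smooth over $W(k)$ [De]. So is its $t$-fixed locus, because $q\neq p$. This gives a formal lift of $(X,t)$. An invariant ample line bundle lifts uniquely at each step, since $H^1(\mathcal O_X)=0$ and the obstruction lies in $H^2(\mathcal O_X)^t=0$. So the lift is projective.

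The fixed scheme of $t$ is smooth and proper over $W(k)$. The complex invariant lattice has determinant $\pm q^a$ for some $a$, and specializes into $\mathrm{NS}^t$ with finite index. It is primitive in $H^2(X,\mathbb Z_q)$, so the index is 1.

The complex classification [AST, Theorem 0.1] therefore gives the following for non-symplectic $t$.

**(T1)** The lattice $\mathrm{NS}^t$ has rank $\dim S$ and determinant $\pm q^a$.

**(T2)** If $q=2$, then $X^t$ consists of a curve of genus $(22-\dim S-a)/2$ and $(\dim S-a)/2$ further rational curves. There are two exceptions, both with $\dim S=10$, in which $X^t$ is empty or is two elliptic curves.

**(T3)** If $q=3$, then $X^t$ consists of $10-\dim V$ points and at most six curves. At most one curve is irrational. Its genus is at most 5, and a curve of genus 5 occurs exactly when $\mathrm{NS}^t\cong U$.

**(T4)** If $q\in\{5,7,11\}$, then $X^t$ has at most 13 isolated points and 3 curves. If $\dim V\ge2$, it has at most 10 isolated points and 2 curves. Moreover:

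- for $(q,\dim V)=(5,5)$, it is a point and a curve of genus 2;
- for $(q,\dim V)=(5,4)$, it is four points and possibly an elliptic curve;
- for $(q,\dim V)=(11,2)$, it is two points and possibly an elliptic curve.

### 2.2. Wild actions on curves

**(R1)** Let an automorphism of a smooth projective curve $C$ have order $p^e$, with quotient of genus $g'$. By the Grothendieck–Ogg–Shafarevich formula, the multiplicity of $\Phi_{p^e}$ on $H^1(C)$ is
$$\gamma=2g'-2+\sum_y(1+d_y).$$
The sum runs over the branch points, and $d_y\geq 1$ is the largest upper ramification break.

Each upper break is at least $p$ times the preceding one [Sch]. If $g'=0$, the subcover of degree $p$ is ramified, so some point is totally ramified and has $d_y\ge p^{e-1}$.

In particular, suppose that $p^e=8$ and $\gamma>0$. Then either $g'=0$ and $\gamma\ge3$, or $g'\ge1$ and $\gamma\ge2$. Since $\dim H^1(C)\ge2g'+4\gamma$, the genus of $C$ is at least 5.

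**(R2)** If a finite abelian group acts faithfully on $C$ and fixes a point, then every positive lower ramification break there is divisible by the prime-to-$p$ part of the group order [Se, IV §2].

## 3. The wild part

Call a subspace of $H$ *algebraic* if it lies in the span of $\mathrm{NS}$. Put $\mathbf H=H^2_{\rm cris}(X/W(k))$ and $E=\mathbf H^{\mathrm{Fr}=p}$.

**Proposition 3.1.**

1. The $\mathbb Z_p$-lattice $E$ contains $\mathrm{NS}\otimes\mathbb Z_p$ primitively. We have $pE^*\subset E$, and symplectic automorphisms act trivially on $E^*/E$.
2. The orthogonal complement $E'$ of $\ker\Phi_n(s)$ in $E$ is unimodular of rank $22-\dim\Pi$.
3. Either $\rho(X)=22$, or $X$ has finite height and the following hold.
   - $E$ is unimodular of rank at most 20.
   - For some $m=np^i$, all eigenvalues of $g$ on the part of $\mathbf H$ of slope $\neq1$ have order $m$.
   - The subspace $\ker\Phi_d(g)\subset H$ is algebraic for every $d\ne m$.
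   - If $n\le4$, then $\Phi_m^2$ divides the characteristic polynomial of $g$ on the part of slope $\neq 1$.

*Proof.* We use the Tate conjecture for K3 surfaces [MP, KMP, IIK]. In particular, $X$ has finite height unless $\rho(X)=22$.

(1) Primitivity follows from the injectivity of $\mathrm{NS}/p\to H^2_{\rm dR}(X)$ [De]. In finite height, the Newton–Hodge decomposition [Ka] makes $E\otimes W(k)$ an orthogonal summand of $\mathbf H$. So $E$ is unimodular, of rank $22-2\,\mathrm{height}(X)$. If $\rho(X)=22$, then $E=\mathrm{NS}\otimes\mathbb Z_p$. Its discriminant group is killed by $p$ [Ar, RS], and symplectic automorphisms act trivially on it [OS, Theorem 3.1, which includes $p=2$].

(2) Since $s$ is tame, $\mathbf H=\ker\Phi_n(s)\oplus\mathbf H'$ is an orthogonal decomposition of $F$-crystals. The group $H^2(\mathcal O_X)$ comes from the first summand, so $\mathbf H'/p$ lies in the first step of the Hodge filtration. Hence $\mathrm{Fr}(\mathbf H')\subset p\mathbf H'$. The map $\mathrm{Fr}/p$ is a semilinear isometry of the unimodular lattice $\mathbf H'$, so it is bijective. Thus $\mathbf H'=E'\otimes W(k)$.

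(3) In finite height, the part of slope $<1$ is a simple isocrystal. So $g$ generates a field over $\mathbb Q_p$ in its endomorphism algebra, and all its eigenvalues there have the same order $m$. By duality the same holds in slope $>1$. By (2), $m=np^i$.

The characteristic polynomials on these two parts have coefficients in $\mathbb Q_p$. If $n\le4$, then $\Phi_m$ is irreducible over $\mathbb Q_p$, so it divides both.

Finally, let $d\neq m$, and define $(X,g)$ over a finite field $\mathbb F_{p^j}$. The projector onto $\ker\Phi_d(g)$ lies in $\mathbb Q[G]$. By [KM], Frobenius on its image has a rational characteristic polynomial, which is the same in étale and crystalline cohomology. All its slopes are 1. After division by $p^j$, its roots are therefore algebraic integers whose conjugates all have absolute value 1. They are roots of unity, and the Tate conjecture shows that $\ker\Phi_d(g)$ is algebraic. ∎

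Say that $h\in G$ is *of Leech type* if it is symplectic and $H_h$ is algebraic. For such $h$, let $L_h=(\mathrm{NS}^h)^\perp\subset\mathrm{NS}$. This lattice has rank $r(h)$. Put $\lambda(h)=\lambda(L_h)$. Proposition 3.1 gives:

$$\text{If $v$ is not of Leech type and $n\le4$, then $X$ has finite height, $m=n\cdot\operatorname{ord}(u)$, and $\Phi_m^2\mid\chi$.}\tag{2}$$

Let $\Lambda$ be the negative definite Leech lattice and $\mathrm{Co}_0=O(\Lambda)$. For $h\in \mathrm{Co}_0$, put $\Lambda_h=(\Lambda^h)^\perp$ and $r(h)=\operatorname{rank}\Lambda_h$. We need the following entries of the standard tables ([HL]; see also [HM, Table 1] and [CLM, Appendix A]).

**(C1)** Suppose $r(h)<24$. If $h$ has order 2, then $(r(h),|A(\Lambda_h)|)$ is $(8,2^8)$, $(12,2^{12})$ or $(16,2^8)$. If $h$ has order 3, it is $(12,3^6)$, $(16,3^8)$ or $(18,3^5)$.

**(C2)** Elements of orders $4,9,16$ have $r\ge14,20,22$ respectively. An element $h$ of order 8 with $r(h)\le18$ has Frame shape $1^2\,2\,4\,8^2$, so $r(h^2)=14$.

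**(C3)** Every element has determinant 1.

The next lemma is the argument of Gaberdiel, Hohenegger and Volpato [GHV]. We do not need the embedding to be primitive, which is the delicate point treated in [Zh].

**Lemma 3.2.** Let $L$ be an even negative definite lattice without roots. Let $h$ be an isometry with no nonzero fixed vector that acts trivially on $A(L)$. If $\operatorname{rank}L+\lambda(L)\le25$, then $L$ embeds equivariantly, with finite index, in $\Lambda_{\tilde h}$ for some $\tilde h\in\mathrm{Co}_0$.

*Proof.* By [Ni, Corollary 1.12.3], $L$ embeds primitively in the even unimodular lattice $\mathrm{II}_{1,25}$. Extend $h$ by the identity on $L^\perp$.

Since $L$ has no roots, $L^\perp\otimes\mathbb R$ meets the interior of a Weyl chamber. So $h$ preserves that chamber and fixes its Weyl vector $w$. By Conway's theorem [CS, Chapter 27], $w$ is isotropic and $w^\perp/\mathbb Zw\cong\Lambda$. The lattice $L$ lies in $w^\perp$ and, being definite, injects into the quotient. Let $\tilde h$ be the induced isometry. ∎

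**Lemma 3.3.** Let $h\in\langle u\rangle$ be nontrivial.

1. If $h$ is of Leech type, then $L_h$ is negative definite and has no roots, and $h$ acts trivially on $A(L_h)$. In particular, $|A(L_h)|$ divides $\det(1-h\mid L_h)$, which is a power of $p$.
2. If $h$ is of Leech type and $X$ has finite height, then $r(h)+\lambda(h)\le20$.
3. If $h$ acts trivially on $\Pi$, then it is of Leech type and $r(h)+\lambda(h)\le22-\dim\Pi$.

*Proof.* The lattice $L_h$ is orthogonal to an ample class. It is negative definite by the Hodge index theorem, and has no roots by Riemann–Roch.

Put $E_\ell=H^2(X,\mathbb Z_\ell(1))$ for $\ell\ne p$, and $E_p=E$. For every prime $\ell$, the lattice $L_h\otimes\mathbb Z_\ell$ is the orthogonal complement of $E_\ell^h$ in $E_\ell$. Any $x$ in its dual is the projection of some $y\in E_\ell^*$. Then $(1-h)x=(1-h)y$ lies in $E_\ell$, hence in $L_h\otimes\mathbb Z_\ell$. This proves (1).

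A primitive sublattice of rank $r$ in a unimodular lattice of rank $R$ has $\lambda\le R-r$. Applying this in $E$ gives (2). In (3), $H_h$ is algebraic by Proposition 3.1(3), and we apply the same bound in $E'$. ∎

**Lemma 3.4.**

1. Suppose $v$ is of Leech type. If $p=3$, then $r(v)\ge12$. If $p=2$ and $r(v)\le12$, then $r(v)=\lambda(v)\in\{8,12\}$. If $p=2$ and $r(v)=16$, then $\lambda(v)\ge8$.
2. If $v$ acts trivially on $\Pi$, then $\dim\Pi\le6$ for $p=2$, and $\dim\Pi\le4$ for $p=3$.
3. If $\iota$ acts trivially on $\Pi$, then $r(\iota)=8$. If $c$ acts trivially on $\Pi$, then $r(c)=12$.

*Proof.* The operator $1+v+\dots+v^{p-1}$ vanishes on $L_v$, so $|A(L_v)|=p^{\lambda(v)}$. Also $\lambda(v)\le r(v)$. Now (1) follows from Lemma 3.2 and (C1).

Suppose $v$ is trivial on $\Pi$. Then $r(v)+\lambda(v)\le22-\dim\Pi\le21$. By (C1), we have $r(v)=\lambda(v)=8$ if $p=2$, and $r(v)=12$, $\lambda(v)\ge6$ if $p=3$. This proves (2) and the wild case of (3). The tame case of (3) is (T0). ∎

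In characteristic 2 we need a sharper bound.

**Lemma 3.5.** Let $p=2$ and $\rho(X)=22$. Let $u$ have order $2^e\ge4$, and let $\mu$ be the multiplicity of $\Phi_{2^e}$ in its characteristic polynomial.

1. We have $\lambda(v)-\mu\le r(u)-r(v)$.
2. Suppose $\lambda(v)=r(v)$, and put $\nu=(x^{2^e}-1)/(x-1)$. Then the characteristic polynomial of $u$ on $L_u$ has the form $\nu^\mu\psi$. If $\psi$ has $j$ irreducible factors, counted with multiplicity, then $\lambda(u)\le\mu+j$.

*Proof.* Tensor all lattices with $\mathbb Z_2$. Put $D=L_u^*$, $D^-=\{x\in D:vx=-x\}$ and $\pi=1-u$. The lattice $L_v$ is free of rank $\mu$ over $\mathcal O=\mathbb Z_2[\zeta_{2^e}]$, with $\pi$ acting as a uniformizer. Since $u$ is trivial on $A(L_u)$,
$$L_v\subset D^-\subset\pi^{-1}L_v.$$
The projection $(1-v)/2$ maps $D$ onto $L_v^*$. Therefore
$$M:=(1-v)(D/2D)\cong L_v^*/D^-. \tag{3}$$
It follows that $\dim M\ge\lambda(v)-\mu$. On the other hand, $M$ is the image of $(1+v)D$, which has rank $r(u)-r(v)$. This proves (1).

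In (2) we have $L_v^*=\frac12L_v$. So $M$ surjects onto $(\mathcal O/\pi^{2^{e-1}-1})^\mu$. Since $1-v\equiv\pi^{2^{e-1}}$ modulo 2, the operator $\pi^{2^e-2}$ has rank at least $\mu$ on $D/2D$.

Now $D$ is a module over $R=\mathbb Z_2[x]/(\nu)$, and $R/2R=\mathbb F_2[x]/(1-x)^{2^e-1}$. Thus $D/2D$ has at least $\mu$ Jordan blocks of the maximal size $2^e-1$. Lifting their generators gives a map $R^\mu\to D$ that is injective modulo 2. It is therefore injective with torsion-free cokernel.

Let $\psi$ be the characteristic polynomial on the cokernel. The cokernel has a filtration whose quotients are free modules over the discrete valuation rings $\mathbb Z_2[\zeta_{2^i}]$, of total rank $j$. So $D$ is generated by $\mu+j$ elements over $R$. Since $A(L_u)$ is a quotient of $D$ on which $u$ acts trivially, $\lambda(u)\le\mu+j$. ∎

## 4. Invariant fibrations

If $G$ preserves a genus one fibration, write $N=bf$, where $b$ is the order of $g$ on the base. By the Jordan form in $\mathrm{PGL}_2(k)$, either $b=p$ or $p\nmid b$.

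**Lemma 4.1.**

1. If $G$ fixes a nonzero isotropic class in $\mathrm{NS}$, then it fixes a primitive nef isotropic class. Hence it preserves a genus one fibration.
2. Suppose $\mathrm{NS}^h\cong U$ for some $h\in G$. Then $G$ acts trivially on $\mathrm{NS}^h$ and preserves a genus one fibration together with a section. If $p\mid f$, the fibration is elliptic and $f\in\{2,3,4,6\}$. In particular, $(p,N)$ is neither $(2,24)$ nor $(3,36)$.

*Proof.* (1) Fix an invariant ample class. Choose an invariant isotropic class $F$ of minimal positive degree.

Suppose $F\cdot R<0$ for a $(-2)$-curve $R$, and let $B$ be the sum of the curves in the orbit of $R$. Then $F\cdot B<0$, so $B^2<0$ by the Hodge index theorem. Hence $B\cdot R\in\{-1,-2\}$. The reflection of $F$ in $B$ is
$$F-\frac{2F\cdot R}{B\cdot R}\,B.$$
It is integral, invariant, isotropic, and of smaller positive degree, a contradiction. So $F$ is nef, and $|F|$ is an elliptic or quasi-elliptic pencil [RS].

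(2) The only nontrivial isometry of $U$ preserving the positive cone is the reflection in a root $\delta$. No automorphism induces it, because one of $\pm\delta$ is effective. So $G$ acts trivially on $U$.

By (1) there is a fibre class $F\in U$, and there is $D\in U$ with $D\cdot F=1$. On the generic fibre, the invariant class $D$ is represented by a unique rational point. This gives an invariant section.

An automorphism of a cuspidal cubic fixing a smooth point cannot have order $p$. An automorphism of an elliptic curve fixing the origin has order $1,2,3,4$ or $6$. The remaining claims follow. ∎

The next lemma plays the role of the key lemma of [K2].

**Lemma 4.2.** Suppose that $6\mid N$ and that $H^c=H^\iota$ has dimension 2. Suppose also that some $t\in G$ of prime order $q\ge5$ fixes no rational curve pointwise. Then $\mathrm{NS}^c=\mathrm{NS}^\iota\cong U$, and $G$ preserves an elliptic fibration and a section, with $f=6$ and $p\nmid b$.

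*Proof.* Let $t'$ be the tame one of $c,\iota$. It is non-symplectic by (T0). By (T1), $\mathrm{NS}^{t'}$ has rank 2 and determinant prime to $p$. For $\ell\ne p$, its $\ell$-adic completion is $H^2(X,\mathbb Z_\ell)^v$, which is unimodular. So $\mathrm{NS}^{t'}\cong U$, and Lemma 4.1(2) applies.

The element $t$ does not fix the section pointwise, so $q\mid b$. Hence $p\nmid b$ and $p\mid f$. By (T2) or (T3), $t'$ fixes pointwise a curve of genus 10 or 5. This curve dominates the base, so $t'$ acts trivially on the base. Thus $6\mid f$, and $f=6$. ∎

## 5. Excluding orders

The set $\mathrm{Ord}_p$ is closed under taking divisors. By [K1, Theorem 1.1], the order of $s$ lies in $\mathcal N$. Running through $\mathcal N$ shows that any order not allowed by Theorem A has a divisor in the following list:

$$p=2:\quad 16,\ 24,\ 40,\ 52,\ 56,\ 60,\ 68,\ 76,\ 84,\ 88,\ 100,\ 108,\ 132;$$
$$p=3:\quad 27,\ 36,\ 39,\ 45,\ 51,\ 57,\ 60,\ 63,\ 75,\ 84,\ 96,\ 99,\ 132.$$

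We assume that $N$ is in this list and derive a contradiction.

### 5.1. Orders 52, 68, 76, 88, 100, 108 for $p=2$, and 39, 51, 57, 75, 96, 99 for $p=3$

Here $s$ has prime power order $n_0\in\{11,13,17,19,25,27,32\}$. An element $t\in\langle s\rangle$ of prime order has $r(t)\ge\varphi(n_0)$, so it is non-symplectic by (T0). Hence $n=n_0$ and $\dim\Pi\ge10$.

If $v$ acted nontrivially on $\Pi$, then $\Phi_N$ would divide $\chi$. But $\varphi(N)>22$. So $v$ is trivial on $\Pi$, contradicting Lemma 3.4(2).

### 5.2. Order 27 for $p=3$

The polynomial $\chi$ is $\Phi_{27}$ times a polynomial of degree 4. By (2), $v$ is of Leech type. We have $H_v=H_{u^3}$, and $u^3$ has characteristic polynomial $\Phi_9^3$ there.

Lemma 3.3(1), applied to $u^3$, gives $|A(L_v)|\le27$. So Lemma 3.2 applies to $v$. As $r(v)=18$, (C1) gives $|A(L_v)|\ge3^5$, a contradiction.

### 5.3. Order 16 for $p=2$

The multiplicity $\mu$ of $\Phi_{16}$ is 1 or 2.

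**Case $\mu=2$.** Suppose $v$ is not of Leech type. By Proposition 3.1(3), the part of slope $\ne1$ accounts for all of $\Phi_{16}^2$. So $\mathrm{NS}=\mathrm{NS}^v$ has rank 6. Its completions are $E$ and the lattices $H^2(X,\mathbb Z_\ell)^v$ for odd $\ell$, all of which are unimodular. But there is no even unimodular lattice of signature $(1,5)$.

So $v$ is of Leech type, with $r(v)=16$ and $\lambda(v)\ge8$. Lemma 3.3(2) gives $\rho(X)=22$. Lemma 3.5(1) then gives $8-2\le21-16$, which is false.

**Case $\mu=1$.** By (2), $v$ is of Leech type, and $r(v)=\lambda(v)=8$. Note that if $u^4$ is of Leech type, then $r(u^4)\neq12$, by Lemma 3.2 and (C2).

Suppose $\rho(X)=22$. By Lemma 3.5(2), $u$ has characteristic polynomial $\nu\psi$ on $L_u$, with $\deg\psi\le6$. Since $r(u^4)\ne12$, we have $\Phi_8\mid\psi$. So $\psi$ has at most three factors, and $r(u)+\lambda(u)\le21+4$. Lemma 3.2 gives an element of order 16 in $\mathrm{Co}_0$ with $r\le21$, contradicting (C2).

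Suppose $X$ has finite height. Since $E$ is unimodular, the argument for (3) gives
$$(1-v)(E/2E)\cong A(L_v)\cong\mathbb F_2[u]/(1-u)^8.$$
So $(1-u)^{15}\neq0$ on $E/2E$, and the minimal polynomial of $u$ on $E$ is $x^{16}-1$. Thus
$$\chi=(x^{16}-1)\,\Phi_m^2\,\psi,\qquad \deg(\Phi_m^2\psi)=6.$$
Hence $m\le4$, and $u^4$ is of Leech type. Since $r(u^4)\ne12$, we get $\psi=\Phi_8$ and $m\le2$. Then $u^2$ is of Leech type, with $r(u^2)=18$ and $r(u^4)=16$. By Lemmas 3.3(2) and 3.2, this contradicts (C2).

### 5.4. Order 24 for $p=2$

Apply (1) with $t=c$ and $h=u$. Let $\alpha$ and $\beta$ be the multiplicities of $\Phi_8$ in $S$ and $V$. We claim that $\alpha=\beta$.

If $t$ is symplectic, then $P$ is a permutation representation on six points, and the claim follows.

Suppose $t$ is non-symplectic. By Lemma 4.1(2) and (T3), the curves in $X^t$ have genus at most 4. By (R1), $H^1(X^t)$ contains no $\Phi_8$. So $\alpha-\beta$ is the number of orbits of length 8 on the $10-\dim V$ isolated points. If $\beta=0$, then $v$ is trivial on $\Pi$ and $r(v)=4\alpha\le4$, contradicting Lemma 3.4(3). So $\dim V\ge4$, there are at most six points, and the claim follows.

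Now $r(v)=4\alpha+8\beta=12\alpha$, so $\alpha=\beta=1$. Thus $\Phi_8$ and $\Phi_{24}$ each divide $\chi$ exactly once. By (2), $v$ is of Leech type. Lemma 3.4(1) gives $r(v)=\lambda(v)=12$, and Lemma 3.3(2) gives $\rho(X)=22$.

By Lemma 3.5(2) with $\mu=3$, the characteristic polynomial of $u$ on $L_u$ is $(\Phi_2\Phi_4\Phi_8)^3$, and $\lambda(u)\le3$. Lemma 3.2 gives an element of $\mathrm{Co}_0$ of determinant $-1$, contradicting (C3).

### 5.5. Order 36 for $p=3$

Apply (1) with $t=\iota=s^2$ and $h=u$. The eigenvalues of $g$ on $V$ have order divisible by 4. So $\dim V$ and $\dim S$ are even, and $v$ is nontrivial on $V$ exactly when $\Phi_{36}\mid\chi$.

If $t$ is symplectic, then $\dim V=8$ and $X^t$ consists of eight points. So $v$ is trivial on $V$ and $P$, hence on $H$, which is impossible. Thus $t$ is non-symplectic and $\Pi=V$.

**Case $\Phi_{36}\nmid\chi$.** By Lemma 3.4, $r(v)=12$ and $\dim\Pi\in\{2,4\}$.

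If $\dim\Pi=2$, then $u$ is trivial on $\Pi$ and $r(u)\le19$. By Lemmas 3.3(3) and 3.2, this contradicts (C2).

If $\dim\Pi=4$, then $\dim S=18$. By (1), $P$ contains $\Phi_9$, so $u$ has an orbit of nine rational curves in $X^t$. By (T2), the number of rational curves is $9,8,8$ for $a=0,2,4$ respectively. So $\mathrm{NS}^t$ is unimodular.

Let $L$ be the orthogonal complement of the $u$-invariants in $\mathrm{NS}^t$. It is negative definite without roots, and $\operatorname{rank}L+\lambda(L)\le18$. The element $u$ acts with order 9 on $L$ and trivially on $A(L)$. By Lemma 3.2, this again contradicts (C2).

**Case $\Phi_{36}\mid\chi$.** Now $\dim S\le10$. The multiplicity of $\Phi_9$ is 2 in $V$, and is some $\alpha\le1$ in $S$. By (T2), $X^t$ has at most six components. By (1), the multiplicity of $\Phi_9$ in $H^1(X^t)$ is therefore $\gamma=2-\alpha>0$. So $X^t$ consists of at most five rational curves and a curve $C$ of genus at least 3, on which $u$ has order 9.

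By (R1), $\gamma=2$ and $\alpha=0$, and there are three possibilities for $C\to C/\langle u\rangle$:

- $g'=2$ and the cover is étale;
- $g'=1$ and there is one branch point, with inertia of order 3 and break 1;
- $g'=0$ and there is one branch point, totally ramified with upper breaks $1,3$.

In the first case $C$ has genus 10. Since $\dim S$ is even, (T2) gives $\mathrm{NS}^t\cong U$, contradicting Lemma 4.1(2).

In the other cases there are three ramification points or one, and their first lower break is 1. The element $s$ acts on $C$ with order at most 2, so it fixes one of these points. By (R2), $s$ acts trivially on $C$.

Each rational component of $X^t$ is preserved by $v$. It either lies in $X^s$ or meets $X^s$ in at most two points. Hence $v$ acts trivially on $H^{\rm even}(X^s)$, but nontrivially on $H^1(X^s)=H^1(C)$. By the Deligne–Lusztig formula, $s$ and $sv$ have different traces on $H^*(X)$.

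However, $s$ and $sv$ agree on $S$, because $\alpha=0$. Both have trace zero on $V$, where their characteristic polynomials are products of $\Phi_4$ and $\Phi_{12}$. This is a contradiction.

### 5.6. Orders 40, 56 for $p=2$, and 45, 63 for $p=3$

Apply (1) with $t=s$, of order 5 or 7, and $h=u$.

Suppose first that $v$ is trivial on $V$. If $t$ is symplectic, then $X^t$ has at most four points. So $v$ is trivial on $P$, hence on $H$, which is impossible. If $t$ is non-symplectic, then $v$ is trivial on $\Pi$. By Lemma 3.4(3), $\Phi_{\operatorname{ord}(u)}$ occurs twice in $S$, hence twice in $P$. As there are at most three curves, this requires at least 16 isolated points, contradicting (T4).

So $\varphi(\operatorname{ord}u)\le\dim V\le21/(q-1)$. This leaves only $N=40$, with $\dim V\in\{4,5\}$. By (T0), (T4) and (R1), $P$ contains no $\Phi_8$. Thus (1) gives $r(v)=20$.

The plane $H^v$ is algebraic. Otherwise, by Proposition 3.1(3), the part of slope $\ne1$ and an ample class would give three independent $v$-invariant crystalline classes. So $M=\mathrm{NS}^v$ has rank 2, and it is unimodular at odd primes.

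Every $x\in(M\otimes\mathbb Z_2)^*$ has the form $(y+vy)/2$ with $y\in E^*$. Then $2x=2y+(vy-y)\in E$, so $A(M)$ is killed by 2. Since $M$ is even of signature $(1,1)$, it is $U$, $\langle2\rangle\oplus\langle-2\rangle$ or $U(2)$.

Each of these has one nontrivial isometry preserving the positive cone, which exchanges the two isotropic rays. For the first two lattices it is the reflection in a root, so $g$ does not induce it.

*Suppose $g$ acts nontrivially on $M$.* Then $M=U(2)$, and $g$ exchanges primitive isotropic classes $F_1,F_2$ with $F_1\cdot F_2=2$. By Lemma 4.1(1) for $\langle g^2\rangle$, one of them is nef, hence both are. They define a map $X\to\mathbb P^1\times\mathbb P^1$ of degree 2.

The element $g^2$ has the same order $b$ on the two factors, and $g^{2b}$ has order at most 2. So $b\in\{10,20\}$. Neither order occurs in $\mathrm{PGL}_2(k)$.

*Suppose $g$ acts trivially on $M$.* Then it preserves a genus one fibration, with $f\in\{8,20,40\}$. A cuspidal cubic in characteristic 2 has no automorphism of order 4, so the fibration is elliptic. An automorphism of a smooth genus one curve of order greater than 6 is a translation. Hence $v$ acts by translations on the smooth fibres.

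By the Leray spectral sequence, $v$ acts trivially on the compactly supported cohomology of the union of the smooth fibres. So $H_v$ injects into the permutation representation on the components of the singular fibres. There are at most $e(X)=24$ such components. Thus $r(v)\le12$, a contradiction.

### 5.7. Orders 60, 84, 132 in both characteristics

Apply (1) with $t$ of order $q\in\{5,7,11\}$ and $h$ of order 12. Take $c=h^4$ and $\iota=h^6$. Since $S$ contains an invariant ample class, $V+P$ contains the trivial representation at least three times.

**Step 1: $\dim V\le3$ is impossible.** This step excludes 84 and 132.

If $t$ is symplectic, then $q=7$ and $X^t$ consists of three points. The element $\iota$ fixes them, so $V$ contains $\Phi_4$. Then $c$ is trivial on $V$, so it permutes the three points cyclically. Thus $V+P$ contains the trivial representation at most twice, a contradiction.

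Let $t$ be non-symplectic. An element of $\langle h\rangle$ that is trivial on $V$ is trivial on $\Pi$. By (1), its value of $r$ is at most the codimension of its invariants in $H^{\rm even}(X^t)$.

Suppose $\iota$ is trivial on $V$. As $\iota=(h^3)^2$, it preserves each of the at most three curves, and $h^3$ has at most three 4-cycles on the points. So $r(\iota)\le6$, contradicting Lemma 3.4(3).

Otherwise $V$ contains $\Phi_4$, and $c$ is trivial on $V$. There are at most ten points and two curves. So $r(c)\le6$, again contradicting Lemma 3.4(3).

**Step 2: $N=60$ with $\dim V=5$ is impossible.** Here $X^t$ is a point and a curve $C$ of genus 2. Since $\dim S=2$, the element $h^2$ is trivial on $S$. By (1), it has order 6 on $H^1(C)$. So $h$ has order 12 on $C$, and order 6 or 12 on the hyperelliptic quotient $\mathbb P^1$. Neither order occurs in $\mathrm{PGL}_2(k)$.

**Step 3: if $N=60$ and $\dim V=4$, then $V=\Phi_{12}$.** Suppose not.

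First let $t$ be symplectic, so that $P$ permutes four points. We claim that the invariants of each of $c,\iota$ have codimension 2 in $V+P$.

- If both are nontrivial on $V$, then $V=\Phi_4\Phi_3$ or $\Phi_4\Phi_6$. So $h$ has at least three orbits on the points, and both are trivial on $P$.
- If one is trivial on $V$, it is nontrivial on $P$. So $h$ acts on the points as a 3-cycle or a 4-cycle, and $V^h\ne0$. The other element is trivial on $P$. Its invariants in $V$ have positive even codimension at most 3.

This proves the claim. By (1), $r(v)\in\{2,10\}$, so $v$ is not of Leech type, by Lemma 3.4(1). Since $5\nmid n$, we have $n\le4$. By (2), $\Phi_m^2\mid\chi$, where $m=n\cdot\operatorname{ord}(u)\in\{3,4,6,12\}$. Then the $v$-invariants have codimension at least 4 in $S$, contradicting the claim.

Now let $t$ be non-symplectic. Since $\dim S=6$, Lemma 3.4(3) shows that neither $c$ nor $\iota$ is trivial on $V$. So $H_t=H'\oplus H''$, where $g$ has characteristic polynomial $\Phi_{20}$ on $H'$, and $\Phi_{15}$ or $\Phi_{30}$ on $H''$. The space $\Pi$ is one of these two summands. By Lemma 3.4(2), it is the one on which $v$ is nontrivial.

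- If $p=2$, then $\Pi=H'$, so $c$ is symplectic. Apply (1) to the pair $(c,g^3)$. Both representations on the right have dimension 6, so neither contains $\Phi_{20}$. But $H'$ does.
- If $p=3$, then $\Pi=H''$, so $\iota$ is symplectic and $H_\iota=H'$. Apply (1) to the pair $(\iota,g^4)$. The element $g^4$ has no eigenvalue of order 15 on $H'$, nor on a permutation representation of degree 8. But it has one on $H''$.

**Step 4: the remaining case.** We have $V=\Phi_{12}$, and $X^t$ is four points and possibly an elliptic curve. By (1),
$$\chi=\Phi_{60}\,\Phi_{12}\,(x-1)(x\pm1).$$
This is the eigenvalue pattern studied in [K2]. Lemma 4.2 gives an invariant elliptic fibration with $f=6$, $b=10$ and $p\nmid b$. This excludes $p=2$.

Let $p=3$. Then $\iota$ is inversion on the generic fibre. By (T2), it fixes pointwise a curve $C$ of genus 10. The element $v$ preserves $C$ and permutes the three nonzero 2-torsion points cyclically. So $C\to\mathbb P^1$ is a Galois cover with group $\langle v\rangle$. If $d_y$ are its ramification breaks, Riemann–Hurwitz gives
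$$\sum_y(d_y+1)=12.$$

The group $G$ has two fixed points on $\mathbb P^1$, and all other orbits have length 10. Such an orbit of branch points would contribute at least 20. So only the two fixed points can be branch points, and there $10\mid d_y$ by (R2). The sum is therefore $0$, $11$, or at least $21$. This contradiction completes the exclusions.

## 6. Existence

The tame orders exist by [K1]. Every wild order allowed by Theorem A divides one of

$$p=2:\quad 8,20,26,28,30,34,36,38,42,44,50,54,66;\qquad\quad p=3:\quad 18,30,42,48,66.$$

We claim no novelty for the surfaces below. Several are taken from, or are variants of, those in [K1, K3].

A Weierstrass equation over $k[\tau]$ with $\deg a_i\le2i$ defines a K3 surface if it is minimal at every place. At infinity one uses the coefficients $\tau^{-2i}a_i$. Birational self-maps of a K3 surface are automorphisms. The singular fibres listed below come from Tate's algorithm and confirm minimality.

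### Characteristic 2

The curve $y^2+y=x^3$ has the automorphisms
$$(x,y)\mapsto(x+1,\,y+x+\zeta_3),\qquad (x,y)\mapsto(\zeta_3x,\,y+1),$$
of orders 4 and 6. Both preserve the polynomial $y^2+y+x^3$. In the first four rows below, compose the listed map with one of these. In the last three, compose it with fibrewise inversion. In each case the two factors commute.

| Surface | Singular fibres | Image of $(x,y,\tau)$ | Orders |
|---|---|---|---|
| $y^2+y=x^3+\tau^5+\tau^{-5}$ | II, II | $(x,y,\zeta_5\tau)$ | 20, 30 |
| $y^2+y=x^3+\tau^7$ | II\* | $(x,y,\zeta_7\tau)$ | 28, 42 |
| $y^2+y=x^3+\tau^9$ | I₀\* | $(x,y,\zeta_9\tau)$ | 36 |
| $y^2+y=x^3+\tau^{11}$ | II | $(x,y,\zeta_{11}\tau)$ | 44, 66 |
| $y^2+\tau^2y=x^3+\tau^7x$ | IV\*, III | $(\zeta_{13}^{10}x,\zeta_{13}^2y,\zeta_{13}\tau)$ | 26 |
| $y^2+\tau y=x^3+\tau^7x$ | IV, III | $(\zeta_{17}^{12}x,\zeta_{17}y,\zeta_{17}\tau)$ | 34 |
| $y^2+\tau^5y=x^3+\tau$ | II, IV | $(\zeta_{27}x,\zeta_{27}^{15}y,\zeta_{27}^3\tau)$ | 54 |

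**Order 8** (compare [IL]). The equation
$$y^2+xy+\tau^3(\tau+1)y=x^3+\tau^2(\tau+1)x^2$$
has discriminant $\tau^8(\tau+1)^8$. This vanishes to order $8<12$ at $0,1,\infty$, so the surface is K3. For $Q=(0,0)$, the duplication formula gives $x(2Q)=\tau^2(\tau+1)$ and $x(4Q)=\tau^3(\tau+1)$. Hence $4Q$ has order 2, and translation by $Q$ has order 8.

**Order 38.** The quasi-elliptic Weierstrass surface $y^2=x^3+\tau^7x+\tau$ has only $A_1$ singularities, over $\tau^{19}=1$ and $\tau=\infty$. So its resolution is K3. The automorphism $(\zeta_{19}^7x,\zeta_{19}y,\zeta_{19}^2\tau)$ preserves the section $(\tau^{-6},\tau^{-9})$. It therefore commutes with translation by this section, which has order 2.

**Order 50.** The surface $w^2+x^3w=xy^5+yz^5$ in $\mathbb P(1,1,1,3)$ is smooth, hence K3. The map
$$(x,y,z,w)\mapsto(x,\ \zeta_{25}^{20}y,\ \zeta_{25}z,\ w+x^3)$$
has order 50.

### Characteristic 3

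| Surface | Singular fibres | Image of $(x,y,\tau)$ | Order |
|---|---|---|---|
| $y^2=x^3-x+\tau^5-\tau^7$ | II\* | $(x+\tau^2+\tau,\,-y,\,\tau+1)$ | 18 |
| $y^2=x^3-x+\tau^{10}$ | IV | $(x+1,\,-y,\,\zeta_5\tau)$ | 30 |
| $y^2=x^3-x+\tau^7$ | II\* | $(x+1,\,-y,\,\zeta_7\tau)$ | 42 |
| $y^2=x^3-\tau^2x+\tau^{11}$ | I₀\*, II | $(\zeta_{16}^2(x+\tau),\,\zeta_{16}^3y,\,\zeta_{16}^2\tau)$ | 48 |
| $y^2=x^3-x+\tau^{11}$ | II | $(x+1,\,-y,\,\zeta_{11}\tau)$ | 66 |

In the first row, $\tau\mapsto\tau+1$ changes $\tau^7-\tau^5$ by $(\tau^2+\tau)^3-(\tau^2+\tau)$, so the equation is preserved. The cube of the map is $(x+2,-y,\tau)$, so its order is 18.

This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Let $N=66$. Apply (1) with $t$ of order 11 and $h$ of order 6. By (T0), $t$ is non-symplectic, and $\dim V\in\{1,2\}$.

**The eigenvalues.** To compute $\chi$ we may specialize to $\overline{\mathbb F}_p$ and use Lemma 3.4(3). If $c$ were trivial on $V$, we would have $12=r(c)\le\dim S-1\le11$. So $V=\Phi_3$ or $\Phi_6$, and $\dim S=2$. In the same way, $\iota$ is nontrivial on $V$. Hence $\chi=\Phi_{66}(x-1)(x\pm1)$.

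**The fibration.** Return to the original field. By (T1), $\mathrm{NS}^t$ has rank 2 and determinant $-11^a$. Its 11-adic completion is $H^2(X,\mathbb Z_{11})^c$, which is unimodular. So $\mathrm{NS}^t\cong U$, and $G$ acts trivially on it by Lemma 4.1(2). Thus $H^c=H^\iota$ has dimension 2.

By (T4) and Lemma 4.2, $G$ preserves an elliptic fibration and a section, with $f=6$ and $b=11$. Every fibre is irreducible. Otherwise the sum of the fibre components missing the section would be a third independent invariant class. So the Weierstrass model is smooth.

**The equation.** Choose the base coordinate $\tau$ so that $s$ acts on it by a scalar. The tame element $s$ acts semisimply on the spaces
$$k[\tau]_{\le4}\oplus kx,\qquad k[\tau]_{\le6}\oplus k[\tau]_{\le2}\,x\oplus ky.$$
We may therefore choose the Weierstrass coordinates $x,y$ to be eigenvectors of $s$.

If $p=2$, invariance under $c$ forces the form $y^2+a_3y=x^3+a_6$. If $p=3$, invariance under $\iota$ gives $a_1=a_3=0$. The generic fibre has an automorphism of order 3, so $j=0$ and $a_2=0$. The form is then $y^2=x^3+a_4x+a_6$. Put $e=3$ if $p=2$, and $e=4$ if $p=3$. In both cases $a_e\ne0$.

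Write $t(x,y,\tau)=(\zeta^{2w}x,\zeta^{3w}y,\zeta\tau)$, with $\zeta$ of order 11. Every monomial $\tau^j$ in $a_i$ satisfies $j\equiv iw\pmod{11}$. Since $\deg a_e\le2e\le8$, the coefficient $a_e$ is a monomial, say of degree $d$.

Suppose $d>0$. Then $w\not\equiv0$, so $a_6(0)=0$. Smoothness at the origin forces $\tau$ to occur in $a_6$. Hence $6w\equiv1$, so $w\equiv2$ and $d=2e$.

After exchanging $0$ and $\infty$ if necessary, we may therefore assume $d=0$. Then $w\equiv0$ and $a_6=\kappa_0+\kappa_1\tau^{11}$. Smoothness at infinity gives $\kappa_1\neq0$. A constant translation of $y$ (for $p=2$) or of $x$ (for $p=3$) removes $\kappa_0$. Rescaling gives the equation in Theorem B, with $t$ acting only on $\tau$.

Finally, the subgroup of order 6 acts on the generic fibre and fixes the origin. For $p=2$ it is generated by $(\zeta_3x,y)$ and the inversion $(x,y+1)$. For $p=3$ it is the unique subgroup of order 6 of the geometric automorphism group of the fibre, generated by $(x+1,-y)$. This identifies $G$. ∎
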